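\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{dfn}{Definition}

\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{Bounding the chromatic number of graphs\\ without triangles or without 4-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostochka proved in 1982 that triangle-free graphs of maximum degree $\Delta$ can be coloured with $2\lceil(\Delta+2)/3\rceil$ colours, and Catlin had earlier given a similar bound for graphs with no 4-cycle. We show that $\lceil 2\Delta/3\rceil+1$ colours suffice in both classes. This proves Reed's second conjecture, $\chi\le\frac23(\Delta+1)+\frac13\omega$, for triangle-free graphs with $\Delta\not\equiv 2\pmod 3$ and for all graphs that have a triangle but no 4-cycle. The bound follows from a local partition theorem, which also gives a colouring in which the colour of each vertex $v$ is at most $2\lceil d(v)/3\rceil+1$.
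\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Forbidden cycles are forbidden as subgraphs, not merely as induced subgraphs. We write $\chi$, $\Delta$ and $\omega$ for the chromatic number, maximum degree and clique number.

In 1968 Vizing \cite{vizing} asked how far Brooks' bound can be lowered when large cliques are excluded. Edwards and King \cite{ek} studied the fractional form of this question for $K_\Delta$-free graphs. Their motivation came from two conjectures on ordinary colouring. One is the Borodin--Kostochka conjecture, which Wang \cite{wang} and Rabern and Vlessis \cite{rv} have now proved. The other is the first of the following pair, both posed by Reed \cite{reed}.

\begin{conjecture}\label{con:first}
Every graph satisfies $\chi\le\lceil\frac12(\Delta+1+\omega)\rceil$.
\end{conjecture}

\begin{conjecture}\label{con:second}
Every graph with $\Delta\ge3$ satisfies $\chi\le\frac23(\Delta+1)+\frac13\omega$.
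\end{conjecture}

Both are open even for triangle-free graphs, where the difficulty lies with small degrees. For large $\Delta$ such graphs have $\chi=O(\Delta/\log\Delta)$ \cite{johansson,molloy}, and Kang and Rosenfeld \cite{kr} verified Conjecture \ref{con:first} for them when $\Delta\ge524$.

The bounds that serve for small degrees are much older. Borodin and Kostochka \cite{bk}, Catlin \cite{catlin1} and Lawrence \cite{lawrence} obtained roughly $\frac34\Delta$ for triangle-free graphs. Kostochka \cite{kostochka} improved this to $2\lceil(\Delta+2)/3\rceil$; see the accounts in \cite{dk,jt}. For graphs with no 4-cycle, Catlin \cite{catlin2} proved $\chi\le\frac23(\Delta+3)$. Kostochka's bound agrees with Conjecture \ref{con:second} when $\Delta\equiv1\pmod3$ and exceeds it in the other two residue classes. We settle one of these two classes.

\begin{theorem}\label{thm:colour}
If $G$ has no triangle or has no 4-cycle, then $\chi(G)\le\lceil\frac23\Delta(G)\rceil+1$.
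\end{theorem}

\begin{corollary}\label{cor:reed}
Conjecture \ref{con:second} holds for triangle-free graphs with $\Delta\not\equiv2\pmod3$, and for graphs that have a triangle but no 4-cycle.
\end{corollary}

Table \ref{tab:1} compares the bounds. At $\Delta=6$ the theorem also meets the bound of Conjecture \ref{con:first}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|cccccccccc|}
\hline
$\Delta$ & 3&4&5&6&7&8&9&10&12&15\\
\hline
earlier bound & 3&4&5&6&6&7&8&8&10&12\\
Theorem \ref{thm:colour} & 3&4&5&\textbf5&6&7&\textbf7&8&\textbf9&\textbf{11}\\
Conjecture \ref{con:second} & 3&4&4&5&6&6&7&8&9&11\\
Conjecture \ref{con:first} & 3&4&4&5&5&6&6&7&8&9\\
\hline
\end{tabular}
\caption{Upper bounds on $\chi$ for triangle-free graphs. The earlier bound combines the theorems of Brooks and Kostochka with the removal of a maximal stable set. Improvements are in boldface.}
\label{tab:1}
\end{table}

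Theorem \ref{thm:colour} falls short of both conjectures. Its gain over the classical bounds is one colour whenever $\Delta\ge6$ is divisible by three, and it leaves the triangle-free case $\Delta=5$ open. For large $\Delta$ the probabilistic bounds are better.

Our main result is a partition theorem in which each vertex is constrained only by its own degree.

\begin{theorem}\label{thm:main}
Let $G$ have no triangle or have no 4-cycle. For each vertex $v$ let $L(v)$ be a finite set of positive integers such that $d(v)\le3|L(v)|$. Then $V(G)$ has a partition $V_0,V_1,V_2,\ldots$ such that $V_0$ is stable and, for every $i\ge1$,
\begin{itemize}
\item $i\in L(v)$ for each $v\in V_i$, and
\item each component of $G[V_i]$ is a path or a 4-cycle.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:local}
If $G$ has no triangle or has no 4-cycle, then $G$ has a proper colouring by positive integers in which each vertex $v$ gets a colour at most $2\lceil d(v)/3\rceil+1$.
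\end{corollary}

Local colourings of this kind were studied for large degrees in \cite{djkp}. The degree condition in Theorem \ref{thm:main} cannot be relaxed to $d(v)\le3|L(v)|+1$, since Chv\'atal's graph \cite{chvatal} is triangle-free, 4-regular and 4-chromatic. The graph $K_4$ shows that the hypothesis on cycles cannot be dropped.

\section{Partitions and their cost}\label{sec:cost}

From now on $G$ and $L$ are as in Theorem \ref{thm:main}. Put $L^+(v)=L(v)\cup\{0\}$. By a \emph{partition} we mean a partition $\cP=(V_0,V_1,\ldots)$ of $V(G)$ in which $v\in V_i$ implies $i\in L^+(v)$. Classes may be empty.

Set $r_0=0$, and $r_i=2$ for $i\ge1$. For $i\in L^+(v)$, the \emph{excess} of $v$ in $V_i$ is
\[
\eps_i(v)=|N(v)\cap V_i|-r_i .
\]
Let $o(v)$ be the number of neighbours of $v$ in classes whose indices lie outside $L^+(v)$. The degree condition says that
\begin{equation}\label{eq:sum}
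o(v)+\sum_{i\in L^+(v)}\eps_i(v)=d(v)-2|L(v)|\le|L(v)| .
\end{equation}

Following Lov\'asz \cite{lovasz}, define the \emph{cost} of $\cP$ to be
\[
\sum_{i\ge0}\bigl(|E(G[V_i])|-r_i|V_i|\bigr).
\]
Moving $v$ from $V_i$ to $V_k$ changes the cost by $\eps_k(v)-\eps_i(v)$. A partition of minimum cost is \emph{cheapest}. A vertex $v\in V_i$ is \emph{full} if $\eps_i(v)=0$.

\begin{lemma}\label{lem:basic}
Every cheapest partition has the following properties.
\begin{enumerate}
\item[(a)] $V_0$ is stable, and $G[V_i]$ has maximum degree at most two for $i\ge1$.
\item[(b)] If $v\in V_i$ is full, then $\eps_k(v)\ge0$ for all $k\in L^+(v)\setminus\{i\}$. If none of these excesses is zero, then they all equal one and $o(v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in V_i$. No move lowers the cost, so $\eps_i(v)\le\eps_k(v)$ for every $k\in L^+(v)$. By \eqref{eq:sum}, these $|L(v)|+1$ integers have sum at most $|L(v)|$. Hence $\eps_i(v)\le0$, which gives (a).

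If $v$ is full, the other $|L(v)|$ excesses are nonnegative. If they are all positive, then \eqref{eq:sum} forces each to be one and $o(v)$ to be zero.
\end{proof}

\subsection{Moves that preserve the cost}

Call a cycle \emph{bad} if its length is not four. A \emph{bad cycle of $\cP$} is a bad cycle contained in some $G[V_i]$ with $i\ge1$. In a cheapest partition such a cycle is a component of its class, and its vertices are full. Every vertex of $V_0$ is full as well.

A cheapest partition is \emph{optimal} if, among cheapest partitions, it minimizes
\[
g(\cP)=|V_0|+(\text{number of bad cycles of }\cP).
\]
We aim to find a cheapest partition with no bad cycle. Since $g$ charges a vertex of $V_0$ exactly as much as a bad cycle, we may trade one for the other without losing optimality.

\begin{lemma}\label{lem:moves}
Each of the following operations turns an optimal partition into an optimal partition.
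\begin{description}
\item[Shift.] Let $v\in V_i$ lie in $V_0$ or on a bad cycle of the partition, and let $k\in L^+(v)\setminus\{i\}$ satisfy $\eps_k(v)=0$. Move $v$ to $V_k$.
\item[Swap.] Let $v\in V_i$ lie on a bad cycle of the partition and have exactly one neighbour $y$ in $V_0$. Suppose that $i\in L(y)$ and $\eps_i(y)=1$. Move $v$ to $V_0$ and $y$ to $V_i$.
\end{description}
Moreover, a vertex that enters a class other than $V_0$ in one of these operations lies on a bad cycle of the new partition.
\end{lemma}

\begin{proof}
A shift leaves the cost unchanged. In a swap, moving $v$ raises the cost by one. After that $\eps_0(y)=1$ and $\eps_i(y)=0$, so moving $y$ lowers it by one. In both cases the new partition is cheapest, and Lemma \ref{lem:basic}(a) applies to it.

Taking a vertex out of $V_0$ or off a bad cycle lowers $g$ by one. Putting a vertex into $V_0$ raises $g$ by one. Putting it into another class, which afterwards has maximum degree at most two, raises $g$ by one if the vertex then lies on a bad cycle, and by zero otherwise. Thus neither operation increases $g$. By optimality neither decreases it, and both assertions follow.
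\end{proof}

\section{The general approach}

The proofs of Catlin \cite{catlin2} and Kostochka \cite{kostochka} push a bad component from one class to another; Rabern \cite{rabern} gives a general form of this argument. They need every full vertex to have another class in which its excess is zero. We have one unit less room, and the second alternative in Lemma \ref{lem:basic}(b) can occur. We therefore use $V_0$ to absorb one vertex from each bad cycle, and treat all the cycles at once:

\begin{enumerate}
\item Fix an optimal partition. Show that a path of this partition, once it has been closed into a bad cycle and reopened, cannot be closed again by a different vertex.
\item Use shifts and swaps to close as many of the original paths as possible. Then the vertices that we may remove from bad cycles have no neighbours in $V_0$, and each of them conflicts with at most one other bad cycle.
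\item Choose a stable set of such vertices meeting every bad cycle, and move it to $V_0$.
\end{enumerate}

Minimum-cost partitions, together with a charge for vertices that are left out, also underlie the recent proofs in \cite{rv,wang}. We use none of their results.

If $G$ has no 4-cycle, the first step is immediate. For triangle-free graphs it rests on the next lemma, whose proof we postpone to Section \ref{sec:anchor}.

\begin{lemma}\label{lem:anchor}
Suppose $G$ is triangle-free. In a cheapest partition, let $v\in V_i$ be full and let $k\in L(v)\setminus\{i\}$. Then at least two neighbours of $v$ in $V_k$ are not full.
\end{lemma}

\section{Rings and descendants}\label{sec:rings}

Fix an optimal partition $\cP^*=(V_0^*,V_1^*,\ldots)$. If $G$ is triangle-free, the vertices that are not full in $\cP^*$ are called \emph{anchors}. If $G$ has a triangle, and hence no 4-cycle, there are no anchors. In both cases $V_0^*$ contains no anchor.

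\begin{dfn}
For $i\ge1$, a \emph{ring of level $i$} is a bad cycle $R$ of $G$ of one of two kinds:
\begin{itemize}
\item $R$ is a component of $G[V_i^*]$; or
\item $R$ consists of a path component of $G[V_i^*]$ and one further vertex, which is outside $V_i^*$ and is not an anchor.
\end{itemize}
The component of $G[V_i^*]$ in question is the \emph{base} of $R$. The vertices of the base that are not anchors are the \emph{positions} of $R$.
\end{dfn}

\begin{lemma}\label{lem:positions}
Let $R$ be a ring.
\begin{enumerate}
\item[(a)] If $G$ is triangle-free, every position of $R$ is adjacent on $R$ to another position.
\item[(b)] There are two positions of $R$ that have no common neighbour outside $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $G$ is triangle-free. Then $R$ has length at least five. Either all its vertices are positions, or its base is a path with at least four vertices and the positions are the internal vertices of that path. This proves (a). Two adjacent positions have no common neighbour, which proves (b).

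Otherwise $G$ has no 4-cycle, and all vertices of $R$ except at most one are positions. So some two positions have a common neighbour on $R$, and they cannot have a second common neighbour.
\end{proof}

\begin{dfn}
A \emph{descendant} is a pair $(\cP,\cR)$, where $\cP=(V_0,V_1,\ldots)$ is an optimal partition and $\cR$ is a set of rings with distinct bases that includes all bad cycles of $\cP^*$. For every $i\ge1$ we require the components of $G[V_i]$ to be exactly the following:
\begin{itemize}
\item the components of $G[V_i^*]$ that are not bases of rings in $\cR$;
\item for each $R\in\cR$ of level $i$, either the cycle $R$ or a path $R-z$, where $z$ is a position of $R$.
\end{itemize}
Accordingly we say that $R$ is \emph{closed}, or that it is \emph{open at $z$}.
\end{dfn}

The partition $\cP^*$ with its set of bad cycles is a descendant. Two facts about any descendant follow directly from the definition. First, its bad cycles are precisely its closed rings. Second, for $i\ge1$ a vertex of $V_i^*$ lies outside $V_i$ only if a ring of level $i$ is open at that vertex. In particular every anchor is in its original class, and $V_0$ contains no anchor.

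\begin{lemma}\label{lem:step}
Let $(\cP,\cR)$ be a descendant. Apply a shift or a swap in which $v$ belongs to $V_0$ or is a position of a closed ring, and call the resulting partition $\cP'$.
\begin{enumerate}
\item[(a)] If the operation is a shift to $V_0$, then $(\cP',\cR)$ is a descendant.
\item[(b)] If a vertex $x$ enters a class $V_k$ with $k\ge1$, and $x\notin V_k^*$, then $(\cP',\cR\cup\{R'\})$ is a descendant for some ring $R'\notin\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:moves}, $\cP'$ is optimal. Begin by deleting $v$ from its class. If $v$ was a position of a closed ring, that ring is now open at $v$. So the components of the classes other than $V_0$ still have the form required of a descendant. This proves (a).

For (b), Lemma \ref{lem:moves} tells us that $x$ lies on a bad cycle $R'$ of $\cP'$, which is a component of its class. Hence, just before $x$ is inserted, $Q=R'-x$ is a path component of $G[V_k]$, and the two ends of $Q$ are the only neighbours of $x$ in $V_k$. Note that $x$ is not an anchor, because it is a position or comes from $V_0$.

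We claim that $Q$ is not an open ring. Suppose that $Q=R-z$, where $z$ is a position of a ring $R\in\cR$ of level $k$.

If $G$ is triangle-free, then $x$ is full in $\cP^*$. Also $k\in L(x)$ and $x\notin V_k^*$. By Lemma \ref{lem:anchor} applied to $\cP^*$, the vertex $x$ is adjacent to two anchors in $V_k^*$. These are still in $V_k$, so they are the ends of $Q$. But by Lemma \ref{lem:positions}(a) one end of $R-z$ is a position, a contradiction.

If $G$ has no 4-cycle, observe that $x\ne z$, since $z\in V_k^*$. Both $x$ and $z$ are adjacent to the two ends of $Q$, which is again a contradiction. The claim follows.

Therefore $Q$ is a component of $G[V_k^*]$ that is not the base of a ring in $\cR$. So $R'$ is a ring with a new base, and it is closed in $\cP'$. Inserting $x$ changes no other component.
\end{proof}

\section{Saturated descendants}\label{sec:saturated}

Call a descendant $(\cP,\cR)$ \emph{saturated} if $|\cR|$ is maximum over all descendants. In a saturated descendant, no operation as in Lemma \ref{lem:step}(b) is available.

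\begin{lemma}\label{lem:noshift}
In any saturated descendant, if $z$ is a position of a closed ring of level $i$, then $\eps_k(z)\ge1$ for every $k\in L(z)\setminus\{i\}$.
\end{lemma}

\begin{proof}
Since $z$ is full, $\eps_k(z)\ge0$. If equality held we could shift $z$ to $V_k$. As $z\in V_i^*$, Lemma \ref{lem:step}(b) would then give a descendant with more rings.
\end{proof}

For the remainder of this section and the next, $(\cP,\cR)$ is a saturated descendant for which $|V_0|$ is as small as possible.

\begin{lemma}\label{lem:zero}
Every $y\in V_0$ satisfies $o(y)=0$, and $\eps_k(y)=1$ for all $k\in L(y)$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lem:basic}(b) gives $k\in L(y)$ with $\eps_k(y)=0$, and we can shift $y$ to $V_k$. By saturation and Lemma \ref{lem:step}(b), we must have $y\in V_k^*$. So a ring $R$ of level $k$ is open at $y$.

The two neighbours of $y$ on $R$ lie in $V_k$, and $y$ has no other neighbour there. Thus the shift closes $R$ and changes no other component of a class with positive index. We obtain a descendant with the same rings and a smaller $V_0$, a contradiction.
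\end{proof}

\begin{lemma}\label{lem:free}
No position of a closed ring has a neighbour in $V_0$.
\end{lemma}

\begin{proof}
Suppose that $z$ is a position of a closed ring $R$ of level $i$, and that $\eps_0(z)\ge1$. By Lemma \ref{lem:noshift}, the excess of $z$ is positive in every permitted class other than its own. Lemma \ref{lem:basic}(b) now shows that $z$ has exactly one neighbour $y$ in $V_0$.

By Lemma \ref{lem:zero} we have $o(y)=0$, so $i\in L(y)$, and then $\eps_i(y)=1$. Hence we can swap $z$ and $y$.

If $y$ belonged to $V_i^*$, then as a neighbour of $z$ it would belong to the base of $R$. This is impossible, because $R$ is closed and $y\in V_0$. So $y\notin V_i^*$, and Lemma \ref{lem:step}(b) contradicts saturation.
\end{proof}

\begin{lemma}\label{lem:one}
Let $z$ be a position of a closed ring $R$. At most one closed ring other than $R$ has a position adjacent to $z$.
\end{lemma}

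\begin{proof}
Let $i$ be the level of $R$. For $k\ge1$, let $m_k$ be the number of closed rings of level $k$, other than $R$, having a position adjacent to $z$. Since $R$ is a component of $G[V_i]$, we have $m_i=0$. The sum of $m_k$ over all $k\notin L(z)$ is at most $o(z)$.

We claim that $m_k\le\eps_k(z)-1$ for $k\in L(z)\setminus\{i\}$. If not, choose $\eps_k(z)$ of the rings counted by $m_k$, and in each choose a position adjacent to $z$. These positions lie in different components of $G[V_k]$, so they are pairwise nonadjacent. By Lemma \ref{lem:free} they have no neighbours in $V_0$. We can therefore shift them to $V_0$ one after another.

By Lemma \ref{lem:step}(a) the result is a descendant with the same rings, so it is saturated. In it $R$ is still closed and $\eps_k(z)=0$. This contradicts Lemma \ref{lem:noshift} and proves the claim.

Finally, $\eps_i(z)=0$, and $\eps_0(z)=0$ by Lemma \ref{lem:free}. Thus \eqref{eq:sum} gives
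\[
\sum_{k\ge1}m_k\ \le\ o(z)+\sum_{k\in L(z)\setminus\{i\}}\bigl(\eps_k(z)-1\bigr)\ \le\ |L(z)|-\bigl(|L(z)|-1\bigr)=1.\qedhere
\]
\end{proof}

\section{Proving the main result}

What remains is to choose an independent transversal. We need only the elementary degree-one case of Haxell's theorem \cite{haxell}, and we include its proof.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each closed ring choose a pair of positions as in Lemma \ref{lem:positions}(b), and let $W$ be the set of all chosen vertices. The pairs form a perfect matching $M_1$ on $W$, whose members need not be edges of $G$. Let $M_2$ consist of the edges of $G[W]$ whose ends lie on different closed rings.

By Lemma \ref{lem:one}, the $M_2$-neighbours of a vertex $z\in W$ all lie on one ring. By the choice of the pair on that ring, there is at most one such neighbour. So $M_2$ is a matching.

The union of two matchings is bipartite. Let $S$ be one side of a bipartition of $(W,M_1\cup M_2)$. Then $S$ contains exactly one vertex of each closed ring, and $S$ is stable in $G$. By Lemma \ref{lem:free}, the set $V_0\cup S$ is stable too.

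Move $S$ to $V_0$. The closed rings were the only bad cycles of $\cP$, and all of them are destroyed. Each other class induces a graph of maximum degree at most two whose cycles all have length four, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Apply Theorem \ref{thm:main} with $L(v)=\{1,\ldots,\lceil d(v)/3\rceil\}$. Give $V_0$ the colour $1$. For $i\ge1$, colour the bipartite graph $G[V_i]$ with $2i$ and $2i+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colour} and Corollary \ref{cor:reed}]
Write $\Delta=3j+s$ with $s\in\{0,1,2\}$. Removing a maximal stable set lowers the degree of every remaining vertex. After $s$ such removals the maximum degree is at most $3j$, and Corollary \ref{cor:local} colours what is left with $2j+1$ colours. Hence
\[
\chi(G)\le 2j+s+1=\lceil\tfrac23\Delta\rceil+1=\lfloor\tfrac13(2\Delta+5)\rfloor .
\]
When $\omega=3$ this is the bound of Conjecture \ref{con:second}. When $\omega=2$ the conjectured bound is $\lfloor\frac13(2\Delta+4)\rfloor$, which is the same number unless $s=2$.
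\end{proof}

\section{The structural lemma}\label{sec:anchor}

We now supply the proof of Lemma \ref{lem:anchor}. The idea of clearing a stable set of full vertices out of a class before moving a new vertex into it appears in Rabern's argument \cite{rabern}. There each of those vertices can leave at no cost. Here some of them cost one unit, and we recover that unit by sending them into the class that $v$ is about to leave.

\begin{proof}[Proof of Lemma \ref{lem:anchor}]
Suppose that at most one neighbour of $v$ in $V_k$ is not full. Let $U$ be the set of full neighbours of $v$ in $V_k$. Since $G$ is triangle-free, $U$ is stable.

Choose a destination for each $u\in U$ as follows. If $\eps_h(u)=0$ for some $h\in L^+(u)\setminus\{k\}$, the destination is one such class $V_h$. Otherwise Lemma \ref{lem:basic}(b) gives $o(u)=0$. As $u$ has the neighbour $v\in V_i$, it follows that $i\in L^+(u)$ and $\eps_i(u)=1$; the destination is then $V_i$. Let $a$ be the number of vertices of this second kind.

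Move all of $U$ to the chosen destinations. Because $U$ is stable, no move affects the cost of another, and the total cost rises by exactly $a$.

Now $v$ has gained at least $a$ neighbours in $V_i$ and lost none there, so $\eps_i(v)\ge a$. It has at most one neighbour left in $V_k$, so $\eps_k(v)\le-1$. Moving $v$ to $V_k$ therefore lowers the cost by at least $a+1$. The resulting partition costs less than the original one, a contradiction.
\end{proof}

\section{Future directions}

Together with \cite{kr}, Corollary \ref{cor:reed} leaves Conjecture \ref{con:second} open for triangle-free graphs only in finitely many degrees, all congruent to $2$ modulo $3$. The first is $\Delta=5$, where Conjectures \ref{con:first} and \ref{con:second} both predict four colours. With two classes of maximum degree two, no colour is left for the class $V_0$, so a further idea is needed.

It would also be interesting to replace our two hypotheses by a single weaker one. We used them to prevent a second vertex from closing an open ring, and to find the pairs of Lemma \ref{lem:positions}(b). The case $\omega=3$ of Conjecture \ref{con:second} asserts that the bound of Theorem \ref{thm:colour} holds for every $K_4$-free graph. Proving this for $\Delta=6$ would establish Conjecture \ref{con:first} for all graphs of that maximum degree.

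\end{document}
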